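\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{Partitions of Euclidean spaces into closed discs.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Gr}{\mathrm{Gr}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}{\par\noindent\textbf{Proof.}\ }{\hfill$\square$\par\bigskip}
\newenvironment{stmt}[1]{\par\bigskip\noindent\textbf{#1}\ \itshape}{\par\bigskip}
\newcommand{\step}{\par\medskip\noindent$\bullet$\ }

\begin{document}

\maketitle

\noindent{\footnotesize\textbf{Abstract.} We prove that $\R^3$ is not a disjoint union of flat closed round discs, whatever their radii. More generally, for $n\geq 2$, the space $\R^m$ has a partition into closed $n$-dimensional balls exactly when $m\geq n+2$. The obstruction in codimension one comes from a structure theorem: every partition of $\R^{n+1}$ into $n$-dimensional compact convex sets is Borel, and uncountably many of its pieces have a facet in a common hyperplane.}

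\section{Introduction.}

This paper is concerned with exact partitions of a Euclidean space into sets of smaller dimension: each point must belong to one and only one piece. No regularity is required of the partition. We use a few standard facts about Baire category, Borel sets and analytic sets, all of which can be found in [Ke]. When the pieces have the dimension of the ambient space there are only countably many of them, and the following theorem applies (see [Si]).

\begin{stmt}{Theorem (Sierpi\'nski).}
If a compact connected metric space is the union of countably many pairwise disjoint closed sets, then at most one of these sets is nonempty.
\end{stmt}

Thus the plane has no partition into closed discs. With uncountably many pieces the situation changes. Conway and Croft [C-C] obtained a partition of $\R^3$ into unit circles by transfinite recursion, and Szulkin [Sz] gave an explicit partition into circles of varying radii. Jonsson and W\"astlund [J-W] showed that the unit circles can be taken unlinked, and that they can be replaced with real analytic curves. For $n$-dimensional pieces, the usual recursion puts each new piece in general position, and so needs $2n+1$ dimensions. This is the bound obtained for congruent $n$-spheres in [B-M]. Recent accounts of the subject are [A-F-H-P, Section 1] and [F, Section 1.1].

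Filled planar figures in $\R^3$ are beyond the reach of that method, because a transversal crossing survives small perturbations. They were studied by Wilker in [W], which contains a partition of $\R^3$ into rhombi of side one. The problem treated here is the case of round discs.

\begin{stmt}{Problem.}
Can $\R^3$ be partitioned into flat closed round discs? For which $m$ can $\R^m$ be partitioned into closed $n$-dimensional balls?
\end{stmt}

We know of no earlier construction or obstruction for discs in $\R^3$, even when all the radii are equal. We solve the problem in all dimensions. Radii are always positive. We say that an $n$-dimensional compact convex set \emph{has a facet} if its relative boundary contains a convex set of dimension $n-1$. For $n\geq 2$, balls, ellipsoids and all strictly convex sets have no facet.

\begin{stmt}{Theorem 9.}
Let $n\geq 2$ and $m\geq 1$. The following are equivalent.\smallskip

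\noindent (a) $m\geq n+2$.\smallskip

\noindent (b) $\R^m$ has a partition into closed $n$-dimensional balls of radius one.\smallskip

\noindent (c) $\R^m$ has a partition into closed $n$-dimensional balls of arbitrary radii.\smallskip

\noindent (d) $\R^m$ has a partition into $n$-dimensional compact convex sets having no facet.
\end{stmt}

Most of the work goes into excluding $m=n+1$. The obstruction cannot be purely topological, since $\R^{n+1}$ does have a partition into $n$-dimensional boxes. Nor can it be seen up to null sets, since disjoint $n$-dimensional balls can cover almost all of $\R^{n+1}$ (see Section 4). It comes from a configuration that every partition has to contain.

\begin{stmt}{Theorem 7.}
Let $n\geq 2$, and let $\cP$ be a partition of a nonempty open subset of $\R^{n+1}$ into $n$-dimensional compact convex sets. Then there is a hyperplane $H$ such that, for uncountably many $D\in\cP$, the set $D\cap H$ has dimension $n-1$ and lies in the relative boundary of $D$.
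\end{stmt}

On the way we show that such a partition is automatically Borel (Corollary 4). The proof of Theorem 7 then has three stages. The Baire category theorem gives a region in which the pieces are linearly ordered. Just beyond the boundary of a piece $D$, the pieces above $D$ meet the pieces below $D$ along a surface, and we show that this surface has a flat portion. Finally, Fubini's theorem shows that the flat portion can only be covered by facets.

\bigskip\noindent\textbf{Question.} Is there a partition of $\R^3$ into congruent filled squares? The case of filled squares is recorded as open in [F], and we do not settle it. By Corollary 4 such a partition would be Borel, and by Theorem 8 there is one in $\R^4$.

\section{Analysis of the partitions of codimension one.}

Throughout this section $n\geq 2$ is fixed.

\begin{stmt}{Definition.}
A \emph{plate} is an $n$-dimensional compact convex subset $L$ of $\R^{n+1}$. We write $H(L)$ for the hyperplane containing $L$, $L^\circ$ for its relative interior, and $\partial L:=L\setminus L^\circ$ for its \emph{rim}.\smallskip

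\noindent (a) A segment \emph{pierces} $L$ if it meets $L^\circ$ and its ends lie strictly on opposite sides of $H(L)$.\smallskip

\noindent (b) $L$ \emph{stands on} a hyperplane $H$ if $L\cap H$ is contained in $\partial L$ and has dimension $n-1$.
\end{stmt}

We equip the set of plates with the Hausdorff metric. Among nonempty compact convex sets, having dimension at most $n$ is a closed condition and having dimension at least $n$ is an open condition. So the space of plates is separable and locally compact.

Suppose that a sequence of plates $L_k$ converges to a plate $L$, and that $x\in L^\circ$. Choose an $n$-simplex with vertices in $L$ which has $x$ in its relative interior, and approximate its vertices by points of $L_k$. This shows that $H(L_k)$ converges to $H(L)$. It also shows that piercing is stable: if $[a,b]$ pierces $L$ at $x$, $a_k\to a$ and $b_k\to b$, then $[a_k,b_k]$ pierces $L_k$ for large $k$.

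From now on, $U$ is a nonempty open subset of $\R^{n+1}$ and $\cP$ is a partition of $U$ into plates, called \emph{pieces}. As nothing is assumed about the definability of $\cP$, we work with a closed family derived from it.

\begin{stmt}{Definition.}
A \emph{limit plate} is a plate which is the limit of a sequence of plates, each of them contained in a piece. We denote by $\cL$ the set of limit plates.
\end{stmt}

The set $\cL$ is closed in the space of plates, and every plate contained in a piece belongs to it. Limit plates may meet one another, but they cannot cross.

\begin{lem}
No segment contained in a limit plate pierces a limit plate. In particular, if $L,M\in\cL$ and $L^\circ\cap M^\circ\neq\emptyset$, then $H(L)=H(M)$.
\end{lem}

\begin{proof}
Suppose that $[a,b]\subseteq M$ pierces $L$. Take plates $L_k\to L$ and $M_k\to M$ contained in pieces, and points $a_k,b_k\in M_k$ tending to $a,b$. For large $k$, the segment $[a_k,b_k]$ pierces $L_k$. The pieces containing $L_k$ and $M_k$ then meet, so they are equal. Hence $a_k\in H(L_k)$, a contradiction.

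If $x\in L^\circ\cap M^\circ$ and $H(L)\neq H(M)$, then $M$ contains a short segment centered at $x$ and not contained in $H(L)$. This segment pierces $L$.
\end{proof}

\begin{stmt}{Definition.}
A hyperplane $H$ is \emph{exceptional} if there are $L,M\in\cL$ with $H=H(L)\neq H(M)$ and $L^\circ\cap M\neq\emptyset$.
\end{stmt}

The next lemma follows the idea of Moore's triod theorem [M] and of its extension to higher dimensions by Young [Y]. Our plates are not pairwise disjoint, so we give a direct proof.

\begin{lem}
There are only countably many exceptional hyperplanes.
\end{lem}

\begin{proof}
Let $X$ be the set of triples $(L,x,a)$ such that $L\in\cL$, $x\in L^\circ$, $a\notin H(L)$, and $[x,a]$ is contained in a limit plate. Every exceptional hyperplane is a value of the map $(L,x,a)\mapsto H(L)$. As $X$ is a separable metric space, it is enough to prove that this map is locally constant.

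If it is not, there is a sequence $(L_k,x_k,a_k)$ converging in $X$ to some $(L,x,a)$, with $H(L_k)\neq H(L)$ for all $k$. Choose coordinates $(p,t)\in\R^n\times\R$ in which $x=0$, $H(L)=\{t=0\}$, and $a$ lies in $\{t>0\}$. The simplex argument above gives a closed ball $Q\subseteq\R^n$ centered at $0$, with $Q\times\{0\}\subseteq L^\circ$, such that the following holds for large $k$. The hyperplane $H(L_k)$ is the graph of an affine function $f_k$, and the graph of $f_k$ over $Q$ is contained in $L_k^\circ$. Moreover $f_k\to 0$ uniformly on $Q$. By Lemma 1, $f_k$ has no zero in $Q$.

Replace $a$ with $x+\lambda(a-x)$ and $a_k$ with $x_k+\lambda(a_k-x_k)$, for a fixed small $\lambda>0$. We may then assume that $a$, $a_k$ and $x_k$ lie in $Q\times\R$ for large $k$. Fix $k$ so large that, in addition, $a$ is strictly above $H(L_k)$ and $a_k$ is strictly above $H(L)$. If $f_k>0$ on $Q$, then $[x,a]$ pierces $L_k$. If $f_k<0$ on $Q$, then $[x_k,a_k]$ pierces $L$. Both cases contradict Lemma 1.
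\end{proof}

Outside the exceptional hyperplanes, passing to the limit adds nothing.

\begin{lem}
If $L\in\cL$ meets $U$ and $H(L)$ is not exceptional, then $L$ is contained in a piece.
\end{lem}

\begin{proof}
The pieces are limit plates, so every piece meeting $L^\circ$ is contained in $H(L)$. There are only countably many such pieces, since their interiors in $H(L)$ are nonempty and pairwise disjoint.

As $U$ is open, it meets $L^\circ$. Let $D$ be a piece meeting $L^\circ$. Given $x\in D\cap L^\circ$, take a closed $n$-dimensional ball centered at $x$ and contained in $L^\circ\cap U$. It is covered by countably many pieces, so it is contained in $D$ by Sierpi\'nski's theorem. Thus $D\cap L^\circ$ is nonempty, open and closed in $L^\circ$. Therefore $L^\circ\subseteq D$, and $L\subseteq D$.
\end{proof}

\begin{cor}
In the space of plates, $\cP$ is the union of a $G_\delta$ set and a countable set.
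\end{cor}

\begin{proof}
By Lemma 2, only countably many pieces lie in exceptional hyperplanes. By Lemma 3, the other pieces are exactly the $L\in\cL$ such that $L$ meets $U$, $H(L)$ is not exceptional, and $L$ is maximal in $\cL$ for inclusion. The first condition is open and the second is $G_\delta$. The set $\{(L,M)\in\cL^2: L\subsetneq M\}$ is locally closed, hence $\sigma$-compact. So its first projection is $\sigma$-compact, and the third condition is $G_\delta$ too.
\end{proof}

We now sort the pieces into countably many linearly ordered families. We write $\Gr(f)$ for the graph of a function $f$.

\begin{stmt}{Definition.}
A \emph{window} consists of the following data.\smallskip

\noindent (a) A choice of one of the $n+1$ coordinates, called vertical. We write the points of $\R^{n+1}$ as $(p,t)\in\R^n\times\R$ accordingly, and put $\pi(p,t):=p$.\smallskip

\noindent (b) A closed ball $Q\subseteq\R^n$ with rational center $q$ and rational radius $\rho>0$.\smallskip

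\noindent (c) A compact interval $I$ with rational ends.
\end{stmt}

\noindent\textbf{Notation.} Given a window, let $\cA$ be the compact set of affine functions $f:\R^n\to\R$ with $f[Q]\subseteq I$. The \emph{height} of $f$ is $h(f):=f(q)$. For $p\in\R^n$ and $f\in\cA$, let $C(p,f)$ be the graph of $f$ over the convex hull of $Q\cup\{p\}$. This is a plate, and it depends continuously on $(p,f)$. We put
$$R:=\{(p,f)\in\R^n\times\cA : C(p,f)\in\cL\},\qquad F:=\{(p,f(p)) : (p,f)\in R\}.$$
The set $R$ is closed. So is $F$, because $\cA$ is compact. By convexity of the pieces, we have
\begin{itemize}
\item[$(*)$] if a piece $D$ contains the graph over $Q$ of some $f\in\cA$, then $(p,f)\in R$ for every $p\in\pi[D]$, and so $D\subseteq F$.
\end{itemize}
Each piece satisfies the hypothesis of $(*)$ for some window. Hence $U$ is covered by the countably many closed sets $F$ attached to the windows. In the next two lemmas a window is fixed.

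\begin{lem}
Let $(p,f)$ and $(p',f')$ be in $R$.\smallskip

\noindent (a) For every $z\in\R^n$, we have $|f(z)-f'(z)|\leq(1+|z-q|/\rho)\,|h(f)-h(f')|$. In particular, $f=f'$ if $h(f)=h(f')$.\smallskip

\noindent (b) If $p=p'$ and $f(p)<f'(p)$, then $h(f)<h(f')$.
\end{lem}

\begin{proof}
We may assume that $f\neq f'$. By Lemma 1, $C(p,f)^\circ$ and $C(p',f')^\circ$ are disjoint. So $f'-f$ has no zero in the interior of $Q$. This gives $\rho\,|\nabla(f'-f)|\leq|h(f')-h(f)|$, and (a) follows.

If $p=p'$, then $f'-f$ has constant sign on the interior of the convex hull of $Q\cup\{p\}$. This interior contains $q$ and has $p$ in its closure, which proves (b).
\end{proof}

The following lemma says that contacts of dimension less than $n-1$ cover only a null part of a hyperplane.

\begin{lem}
Let $g:\R^n\to\R$ be affine, and let $T$ be a bounded Borel subset of $R$ such that\smallskip

\noindent (a) $f\neq g$ and $f(p)=g(p)$ for all $(p,f)\in T$,\smallskip

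\noindent (b) for each $f$, the set $\{p:(p,f)\in T\}$ lies in an affine subspace of dimension $n-2$.\smallskip

\noindent Then the projection of $T$ to $\R^n$ is Lebesgue null.
\end{lem}

\begin{proof}
By (a), $f-g$ is not constant when $(p,f)\in T$. After splitting $T$ into countably many Borel sets, we may assume that there are an index $i$ and $\delta>0$ with $|\partial_i(f-g)|\geq\delta$ for all $(p,f)\in T$. Let $\hat p\in\R^{n-1}$ be obtained from $p$ by deleting the $i$-th coordinate, and put $\Phi(p,f):=(h(f),\hat p)$.

For $(p,f)$ and $(p',f')$ in $T$, (a) gives
$$(f-g)(p)-(f-g)(p')=(f'-f)(p').$$
The gradient of $f-g$ is bounded on $\cA$, and $T$ is bounded. So Lemma 5(a) provides a constant $c$, independent of the two pairs, such that
$$\delta\,|p_i-p'_i|\leq c\,|\hat p-\hat p'|+c\,|h(f)-h(f')|.$$
Thus the projection of $T$ is the image of $\Phi[T]\subseteq\R\times\R^{n-1}$ under a Lipschitz map with values in $\R^n$.

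The set $\Phi[T]$ is analytic, hence measurable. By Lemma 5(a), $h(f)$ determines $f$ on $T$. So (b) shows that each section of $\Phi[T]$ with fixed first coordinate lies in a proper affine subspace of $\R^{n-1}$. By Fubini's theorem $\Phi[T]$ is null, and so is its Lipschitz image.
\end{proof}

We can now prove the structure theorem, stated in the vocabulary of this section.

\begin{thm}
There is a hyperplane on which uncountably many pieces stand.
\end{thm}

\begin{proof}
Suppose that only countably many pieces stand on each hyperplane. Starting from Lemma 2 and closing off in $\omega$ steps, we get a countable set $\cE$ of hyperplanes such that\smallskip

\noindent (i) every exceptional hyperplane is in $\cE$,\smallskip

\noindent (ii) if a piece $D$ stands on a member of $\cE$, then $H(D)\in\cE$.\smallskip

\noindent Let $E$ be the union of the members of $\cE$, a meager subset of $\R^{n+1}$. Call a piece $D$ \emph{regular} if $H(D)\notin\cE$. The piece through a point of $U\setminus E$ is regular, so regular pieces exist. By (i) and Lemma 3,
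\begin{itemize}
\item[$(**)$] a limit plate containing a point $x\in U\setminus E$ is contained in the piece through $x$.
\end{itemize}

\step \emph{If $D$ is regular, then $\partial D\setminus E$ is dense in $\partial D$.}

Otherwise, by the Baire category theorem, some $H\in\cE$ contains a nonempty relatively open subset $O$ of $\partial D$. Note that $H\neq H(D)$. Let $c\in D^\circ$. Radial projection from $c$ is a homeomorphism of $\partial D$ onto a sphere of $H(D)$. So the rays from $c$ through the points of $O$ fill a set with nonempty interior in $H(D)$, and $\{c\}\cup O$ affinely spans $H(D)$. It follows that $c\notin H$ and that $D\cap H$ has dimension $n-1$. As $c$ was arbitrary, $D$ stands on $H$. This contradicts (ii).

\step \emph{Choice of a window.}

Let $N$ be the closure in $U$ of the union of the rims of the regular pieces. It is nonempty and locally compact. By the Baire category theorem, there are a window and an open ball $B\subseteq U$ such that
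$$\emptyset\neq N\cap B\subseteq F.$$
We keep this window until the end of the proof.

Let $D$ be a regular piece whose rim meets $B$. By the first point, there is $(p,t)\in(\partial D\cap B)\setminus E$. This point is in $F$, so $t=f(p)$ for some $f$ with $(p,f)\in R$. By $(**)$ we have $C(p,f)\subseteq D$, and then $D\subseteq F$ by $(*)$.

There is at least one such piece, since $B$ meets $N$. We fix one, $D_0$, together with a point $y=(p_0,t_0)$ of $(\partial D_0\cap B)\setminus E$ and $f_0\in\cA$ such that $y\in C(p_0,f_0)\subseteq D_0$.

\step \emph{The point $y$ is interior to $F$.}

Suppose not. As $F$ is closed and $E$ is meager, there are points $x_k\in U\setminus(F\cup E)$, $k\geq 1$, tending to $y$. The piece $D_k$ through $x_k$ is regular and is not contained in $F$. By the previous point, its rim misses $B$.

Choose $r>0$ such that $B$ contains the closed ball of center $y$ and radius $2r$. Let $L_k$ be the closed ball of $H(D_k)$ with center $x_k$ and radius $r$. For large $k$, the connected set $L_k$ meets $D_k$ and misses $\partial D_k$, so $L_k\subseteq D_k$. A subsequence of $(L_k)$ converges to an $n$-dimensional ball $L$ centered at $y$, and $L\in\cL$. By $(**)$, $L\subseteq D_0$. This is impossible, since $y\in\partial D_0$.

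\step \emph{The surface between the upper and the lower plates.}

We put
$$F^+:=\{(p,f(p)):(p,f)\in R,\ h(f)\geq h(f_0)\},$$
$$F^-:=\{(p,f(p)):(p,f)\in R,\ h(f)\leq h(f_0)\}.$$
These sets are closed, their union is $F$, and both contain $y$. Lemma 5(b) gives
\begin{equation}\label{order}
(p,t)\in F^+\mbox{ and }(p,t')\in F^-\quad\Longrightarrow\quad t\geq t'.
\end{equation}
Choose an interval $J=[t_0-\varepsilon,t_0+\varepsilon]$, with $\varepsilon>0$, and an open ball $V$ centered at $p_0$ such that $V\times J\subseteq F\cap U$. By (\ref{order}), $(p_0,t_0+\varepsilon)\notin F^-$ and $(p_0,t_0-\varepsilon)\notin F^+$. After shrinking $V$, we have $(p,t_0+\varepsilon)\in F^+$ and $(p,t_0-\varepsilon)\in F^-$ for all $p\in V$.

As $J$ is connected, for each $p\in V$ there is $\varphi(p)\in J$ with $(p,\varphi(p))\in F^+\cap F^-$. It is unique by (\ref{order}). The graph of $\varphi$ is closed in $V\times J$ and $J$ is compact, so $\varphi$ is continuous. For each $p\in V$ we choose $f_p^+$ and $f_p^-$ with
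$$(p,f_p^{\pm})\in R,\qquad f_p^{\pm}(p)=\varphi(p),\qquad h(f_p^-)\leq h(f_0)\leq h(f_p^+).$$

\step \emph{This surface has a flat portion.}

The set $V':=V\setminus\pi[D_0]$ is open. It is nonempty because $p_0$ is a boundary point of $\pi[D_0]$. Let $p\in V'$. We claim that $f_p^+\neq f_p^-$. Otherwise both have height $h(f_0)$, so both equal $f_0$ by Lemma 5(a). Then $C(p,f_0)$ is a limit plate which lies in $H(D_0)$ and meets $D_0$. By Lemma 3 it is contained in $D_0$, so $p\in\pi[D_0]$, a contradiction.

So $(p,\varphi(p))$ lies in two limit plates with different hyperplanes, and it belongs to $E$ by $(**)$. The closed subsets $\{p\in V':(p,\varphi(p))\in H\}$ of $V'$, for $H\in\cE$, therefore cover $V'$. By the Baire category theorem, one of them contains an open ball $W$. We fix the corresponding $H\in\cE$. Since $\pi[H]$ has nonempty interior, $H$ is the graph of an affine function $g$, and $\varphi=g$ on $W$.

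\step \emph{The flat portion cannot be covered.}

Consider the bounded Borel set
$$T:=\{(p,f)\in R: p\in W,\ f(p)=g(p),\ \Gr(f)\notin\cE\}.$$
For almost every $p\in W$, the point $(p,g(p))$ lies in no member of $\cE$ other than $H$. For such a $p$, one of $f_p^+$, $f_p^-$ differs from $g$. Its graph passes through $(p,g(p))$, so it is not in $\cE$. Hence the projection of $T$ contains almost every point of $W$.

To reach a contradiction, we check the hypotheses of Lemma 6. Condition (a) holds since $H\in\cE$. For (b), fix $f$ such that $Z:=\{p:(p,f)\in T\}$ is nonempty. If $p\in Z$, the plate $C(p,f)$ contains the point $(p,\varphi(p))$ of $U$, so it is contained in a piece by Lemma 3. This piece contains the graph of $f$ over $Q$, so it does not depend on $p$. Call it $D$. It is regular, and $Z\subseteq\pi[D\cap H]$.

Suppose that $h(f)\geq h(f_0)$, the other case being symmetric. Then $D\subseteq F^+$ by $(*)$, and (\ref{order}) gives $f\geq g$ on $W\cap\pi[D]$. So the restriction of $f-g$ to the convex set $\pi[D]$ has a local minimum, equal to $0$, at any point of $Z$. As $f-g$ is affine, it is nonnegative on $\pi[D]$. As it is not identically zero, it is positive on the interior of $\pi[D]$. This means that $D\cap H\subseteq\partial D$.

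By (ii), the regular piece $D$ does not stand on $H$. Hence $D\cap H$ has dimension at most $n-2$, which proves (b). By Lemma 6 the projection of $T$ is null, and this is the desired contradiction.
\end{proof}

\section{Existence of partitions and the classification.}

One more dimension removes the obstruction. The recursion below follows the pattern of those in [C-C] and [J-W], but the pieces are not put in general position. All of them are parallel to one fixed subspace of dimension $n-1$, and each new point is covered by a tip of the new piece.

\begin{thm}
Let $K$ be a compact convex set of dimension $n\geq 1$. Then $\R^{n+2}$ has a partition into isometric copies of $K$.
\end{thm}

\begin{proof}
We regard $K$ as a subset of $\R^n$. Take a point of $K$ at maximal distance from some fixed point. The hyperplane tangent there to the corresponding sphere meets $K$ in this point only. So we may assume that
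$$K\subseteq[0,\infty)\times\R^{n-1}\qquad\mbox{and}\qquad K\cap(\{0\}\times\R^{n-1})=\{0\}.$$
Write $\R^{n+2}=\R^3\times\R^{n-1}$. For a point $x=(a,w)$ and a unit vector $\theta\in\R^3$, put
$$K(x,\theta):=\{(a+s\theta,\ w+v):(s,v)\in K\}.$$
This is an isometric copy of $K$ containing $x$. Its projection to $\R^3$ lies in the line $a+\R\theta$, which we call its \emph{axis}. The projection of $K(x,\theta)\setminus\{x\}$ lies in the open ray $a+(0,\infty)\theta$.

\step Let $(x_\alpha)_{\alpha<2^{\aleph_0}}$ enumerate $\R^{n+2}$. We choose pairwise disjoint sets of the form $K(x,\theta)$ by recursion, at most one at each stage. If $x_\alpha=(a,w)$ is already covered at stage $\alpha$, we do nothing.

Otherwise, consider the axes of the sets chosen so far. For each of them, the vectors $\theta$ such that $a+(0,\infty)\theta$ meets this axis lie on a great circle of the unit sphere. This is also true when $a$ is on the axis. A great circle meets the circle $\{\theta:\theta_3=1/2\}$ in at most two points, and there are fewer than $2^{\aleph_0}$ axes. So for some $\theta$ the ray misses all of them.

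We add $K(x_\alpha,\theta)$. It is disjoint from the earlier sets, since $x_\alpha$ was not covered and its other points project into the ray. At the end of the recursion every point is covered.
\end{proof}

\begin{thm}
Let $n\geq 2$ and $m\geq 1$. The following are equivalent.\smallskip

\noindent (a) $m\geq n+2$.\smallskip

\noindent (b) $\R^m$ has a partition into closed $n$-dimensional balls of radius one.\smallskip

\noindent (c) $\R^m$ has a partition into closed $n$-dimensional balls of arbitrary radii.\smallskip

\noindent (d) $\R^m$ has a partition into $n$-dimensional compact convex sets having no facet.
\end{thm}

\begin{proof}
If (a) holds, we split $\R^m$ into parallel affine subspaces of dimension $n+2$ and apply Theorem 8 in each of them. This gives (b). Clearly (b) implies (c), and (c) implies (d) because $n\geq 2$.

Assume (d). Then $m\geq n$. If $m=n$, the partition is countable, and Sierpi\'nski's theorem is contradicted by a segment joining two different pieces. If $m=n+1$, Theorem 7 gives a piece with a facet. So $m\geq n+2$.
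\end{proof}

The same proof shows that, for any compact convex set $K$ of dimension $n\geq 2$ having no facet, isometric copies of $K$ partition $\R^m$ exactly when $m\geq n+2$. Allowing affine images of $K$ of dimension $n$ does not lower this bound.

Theorem 8 uses a well-ordering of the reals. If the radii may vary, the threshold for discs is also attained by an explicit partition. The comparison of ranks used below is the device behind Sierpi\'nski's classical decomposition of the plane under the continuum hypothesis.

\begin{prop}
For every $n\geq 1$, the space $\R^{2n}$ has a Borel partition into closed $n$-dimensional balls. In particular, $\R^m$ has a Borel partition into closed discs exactly when $m\geq 4$.
\end{prop}

\begin{proof}
Let $B_k$ be the closed ball of $\R^n$ with center $0$ and radius $k$. Let $r(x)$ be the least integer $k\geq 1$ with $x\in B_k$. Consider the sets
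$$B_{r(y)}\times\{y\}\quad(y\in\R^n),\qquad\qquad\{x\}\times B_{r(x)-1}\quad(x\in\R^n,\ r(x)\geq 2).$$
If $r(x)\leq r(y)$, then $(x,y)$ lies in exactly one set of the first kind and in none of the second kind. If $r(x)>r(y)$, the reverse holds. So these sets form a partition, which is clearly Borel. The last assertion follows from the case $n=2$ and Theorem 9.
\end{proof}

\noindent\textbf{Remark.} For $n=1$ we get a partition of the plane into closed segments. So the hypothesis $n\geq 2$ is needed in Theorem 9.

\section{The scope of the obstruction.}

Theorem 7 produces facets. Once facets are allowed, partitions of codimension one exist in every open set, and balls can make up almost all of their volume. By a \emph{box} we mean a product of compact intervals, some of which may be points.

\begin{prop}
Let $n\geq 1$.\smallskip

\noindent (a) Every open subset of $\R^{n+1}$ has a partition into $n$-dimensional boxes.\smallskip

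\noindent (b) Some family of pairwise disjoint closed $n$-dimensional balls covers almost all of $\R^{n+1}$.\smallskip

\noindent (c) For each $\varepsilon>0$, there is a partition of $\R^{n+1}$ into $n$-dimensional closed balls and boxes in which the boxes cover a set of measure less than $\varepsilon$.
\end{prop}

\begin{proof}
(a) An open set is a disjoint union of half-open dyadic cubes, so it is enough to treat $[0,1)^{n+1}$. Start with $P_0:=[0,1/2]^{n+1}$. Obtain $P_{j+1}$ from $P_j$ by replacing one factor $[0,b]$ with $[0,(1+b)/2]$, taking the coordinates in cyclic order. The sets $P_j$ increase to $[0,1)^{n+1}$. Each of the sets $P_0$ and $P_{j+1}\setminus P_j$ is the product of an $n$-dimensional box and an interval, so it is a disjoint union of $n$-dimensional boxes.\medskip

\noindent (b) Let $S$ be the product of a closed $n$-dimensional ball and $[0,1]$. It is a disjoint union of closed $n$-dimensional balls. By Vitali's covering theorem, each open unit cube of the integer lattice contains countably many pairwise disjoint homothetic copies of $S$ covering almost all of it.\medskip

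\noindent (c) Number these cubes by the integers $k\geq 1$. In the $k$-th cube, keep finitely many of the copies of $S$, leaving uncovered a set of measure less than $\varepsilon 2^{-k}$. The union of the copies kept is closed, and we apply (a) to its complement.
\end{proof}

\section{References.}

\noindent [A-F-H-P]\ \ D. Asimov, F. Frick, M. Harrison and W. Pegden, \emph{Unit sphere fibrations in Euclidean space}, arXiv:2210.13981

\noindent [B-M]\ \ P. Bankston and R. J. McGovern, \emph{Topological partitions}, General Topology Appl. 10 (1979), 215--229

\noindent [C-C]\ \ J. H. Conway and H. T. Croft, \emph{Covering a sphere with congruent great-circle arcs}, Proc. Cambridge Philos. Soc. 60 (1964), 787--800

\noindent [F]\ \ A. Fatalini, \emph{Partitions of $\R^3$ into unit circles with no well-ordering of the reals}, arXiv:2501.03131

\noindent [J-W]\ \ M. Jonsson and J. W\"astlund, \emph{Partitions of $\R^3$ into curves}, Math. Scand. 83 (1998), 192--204

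\noindent [Ke]\ \ A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995

\noindent [M]\ \ R. L. Moore, \emph{Concerning triods in the plane and the junction points of plane continua}, Proc. Nat. Acad. Sci. U.S.A. 14 (1928), 85--88

\noindent [Si]\ \ W. Sierpi\'nski, \emph{Un th\'eor\`eme sur les continus}, T\^ohoku Math. J. 13 (1918), 300--303

\noindent [Sz]\ \ A. Szulkin, \emph{$\R^3$ is the union of disjoint circles}, Amer. Math. Monthly 90 (1983), 640--641

\noindent [W]\ \ J. B. Wilker, \emph{Tiling $\R^3$ with circles and disks}, Geom. Dedicata 32 (1989), 203--209

\noindent [Y]\ \ G. S. Young, \emph{A generalization of Moore's theorem on simple triods}, Bull. Amer. Math. Soc. 50 (1944), 714

\end{document}
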